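\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\newcommand{\lpq}{L_{p,q}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\sm}{\setminus}

\title{A short proof of Anisov's bound for spines of lens manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anisov proved that an almost simple spine of $\lpq$ obtained by slightly
perturbing a cut locus of the round metric has at least $E(p,q)-3$ vertices,
where $E(p,q)$ is the sum of the partial quotients of $p/q$. We give a short
self-contained proof. Its core is a single induction, in which each subtraction
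of the Euclid algorithm yields one more diagonal of a triangulated $p$-gon that
is lost under rotation. The geometric part treats all base points at once and
needs no genericity assumption. We also give an elementary construction of
triangulations for which the bound is attained.
\end{abstract}

\maketitle

\section{Introduction}

Matveev's complexity $c(M)$ of a $3$-manifold $M$ is the least number of
vertices of an almost simple spine of $M$ \cite{Mat}. Every such spine gives an
upper bound for $c(M)$; lower bounds are much harder to obtain. A Riemannian
metric on a closed manifold provides a natural supply of spines, namely the cut
loci of points, and one may ask for a lower bound at least among these.

Let $p\ge3$ and $0<q<p$ be coprime integers, and put $\xi=\ee^{2\pi\ii/p}$. The
lens manifold $\lpq$ is the quotient of the unit sphere $S^3\subset\C^2$ by the
isometry $\gamma(z,w)=(\xi z,\xi^qw)$. It inherits a \emph{round} metric $g$.
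Write $E(p,q)$ for the sum of the partial quotients of $p/q$. Equivalently,
$E(p,q)$ counts the steps from $\{p,q\}$ to $\{1,0\}$ when each step subtracts
the smaller number from the larger.

\begin{conjecture}[Matveev \cite{Mat}]
$c(\lpq)=E(p,q)-3$.
\end{conjecture}

The upper bound is known \cite{Mat}. Equality has been proved for some infinite
families, including $L_{2n,1}$ \cite{JRT} and $L_{3n,1}$ \cite{HS}, and the
general case is known up to a universal factor \cite{LP}. Anisov
\cite[Theorem~3]{A} (see also \cite{A2}) proved the conjectured lower bound, for
all $p$ and $q$, for small perturbations of round cut loci. He deduced it from a
bound on the rotation distance \cite{STT} between a triangulation of the regular
$p$-gon and its rotated copy \cite[Theorem~4]{A}. We reprove both results, as
Theorems~1 and~2 below. We claim nothing new about Conjecture~1.

Several ideas are taken from \cite{A}: sections of the spine are dual to
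triangulations of a $p$-gon; one counts the diagonals lost under rotation; a long
diagonal crosses its image under a small rotation; and long diagonals are found
around the center of the polygon. Two things are done differently. First,
\cite{A} sorts the diagonals into length classes and then minimizes a sum of
ceiling functions under constraints involving the convergents of $p/q$
(Lemmas~6--9 there). We pick one run $e,\rho e,\rho^2e,\dots$ of diagonals at a
time, where $\rho$ is the rotation, and this minimization problem never arises.
Second, \cite{A} uses convex hulls of orbits to move the base point to a core
circle, and then resolves a multiple line generically. We slice the whole sphere
by the half-spheres $\arg w=\mathrm{const}$. This works for every base point and
every small perturbation.

Here is the plan. The arithmetic we need is Lemma~1 in \S2. Definitions
concerning spines and cut loci are in \S3. In \S4 we attach a set of diagonals of
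the $p$-gon to each half-sphere. In \S5 we reduce the bound for spines
(Theorem~1) to the bound for triangulations (Theorem~2) and prove the latter; its
proof can be read directly after \S2. In \S6 we show that Theorem~2 is sharp.

\section{The Euclid algorithm}

Put $m=E(p,q)-3$. Start with the quadruple $(u,v;a,b)=(q,p-q;1,1)$ and, as long
as $u\ne v$, replace it by
\[
(u,\,v-u;\ a,\,a+b)\quad\text{if }u<v,\qquad\qquad
(u-v,\,v;\ a+b,\,b)\quad\text{if }u>v.
\]
This is the classical extended Euclid algorithm; compare \cite[\S4.1]{Gue}. The
relations
\begin{equation}\label{inv}
aq\equiv u,\quad bq\equiv-v\pmod p,\qquad av+bu=p
\end{equation}
hold at the start and are preserved by both moves. The process stops at $u=v=1$.
It takes $m+1$ steps, because it omits the first and the last of the $E(p,q)$
subtractions. Number the quadruples produced by these steps $0,1,\dots,m$, and
let $n_i$ be the value of $a+b$ in the $i$th one.

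\begin{lemma}\label{euclid}
\textup{a)} We have $3=n_0<n_1<\dots<n_m=p$, and for each $i<m$ there is an
integer $t_i$ with
\[
0<t_i<p/n_i,\qquad (n_{i+1}-n_i)\,q\equiv\pm t_i\pmod p.
\]
\textup{b)} If $0<r<p$ and $rq\equiv1\pmod p$, then $E(p,r)=E(p,q)$.
\end{lemma}

\begin{proof}
a) The first step gives $a+b=3$, every step increases $a+b$, and at the end
$a+b=p$ by \eqref{inv}. Let $t_i=\min(u,v)$ in the $i$th quadruple. Since $u\ne
v$, we have $t_in_i<av+bu=p$. The next step increases $a+b$ by $a$ if $t_i=u$,
and by $b$ if $t_i=v$, so the congruence follows from \eqref{inv}.

b) By \eqref{inv}, the last pair $(a,b)$ is $(r,p-r)$. Read backwards, the pairs
$(a,b)$ run through the Euclid algorithm from $(r,p-r)$ to $(1,1)$. Hence
$E(p,r)-2=m+1$.
\end{proof}

\begin{example}
For $(p,q)=(34,13)$ we have $m=5$. The $n_i$ are $3,5,8,13,21,34$, and the $t_i$
are $8,5,3,2,1$.
\end{example}

\section{Spines and cut loci}

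We use the terminology of \cite{A,Mat}. Let $K$ be the complete graph on four
vertices.

\begin{definition}
A \emph{spine} of a closed $3$-manifold $M$ is a subpolyhedron $P\subset M$ onto
which $M$ minus an open ball collapses. A compact polyhedron is \emph{almost
simple} if all links of its points embed in $K$. Its \emph{vertices} are the
points whose link is homeomorphic to $K$; there are finitely many of them.
\end{definition}

\begin{definition}
For a point $x'$ and a smooth metric $g'$ on $M$, the \emph{cut locus} $C(x',g')$
is the closure of the set of points joined to $x'$ by more than one shortest
geodesic. It is a \emph{small perturbation} of $C(x,g)$ if $(x',g')$ is close to
$(x,g)$.
\end{definition}

We measure closeness of metrics in the $C^2$ topology. This covers the
$C^\infty$-small perturbations considered in \cite{A}. Vertices will be
recognized as follows.

\begin{lemma}\label{vertex}
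Let $P$ be an almost simple subpolyhedron of a closed $3$-manifold $M$, and let
$M\sm P$ be partitioned into open sets. If $y\in P$ lies in the closures of
$\mu\ge4$ of these sets, then $\mu=4$ and $y$ is a vertex of $P$.
\end{lemma}

\begin{proof}
Near $y$, the pair $(M,P)$ is a cone over $(S^2,\Gamma)$, where $\Gamma$ is the
link of $y$ in $P$. Thus $S^2\sm\Gamma$ has at least $\mu$ components, that is,
the first Betti number $b_1(\Gamma)$ is at least $\mu-1$. But $\Gamma$ embeds in
$K$, we have $b_1(K)=3$, and removing an open arc from $K$ lowers $b_1$ to $2$.
So $\mu=4$ and $\Gamma$ is homeomorphic to $K$.
\end{proof}

\section{Voronoi domains for lens manifolds}

Fix $x\in\lpq$ and a lift $x_0=(z_0,w_0)\in S^3$. Interchanging the coordinates
replaces $q$ by its inverse modulo $p$, which does not change $E(p,q)$ by
Lemma~\ref{euclid}\,b. So we may assume that $z_0\ne0$ and, after rotating the
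$z$-plane, that $z_0>0$. Put
\[
x_k=\gamma^kx_0,\qquad c_k=(\xi^k,0),
\]
with indices modulo $p$. The points $c_k$ lie in cyclic order on the great circle
$B=\{w=0\}$.

Let $(x',g')$ be close to $(x,g)$. Lift $g'$ to $S^3$, let $x'_k$ be the lift of
$x'$ near $x_k$, and let $d_k$ be the $g'$-distance from $x'_k$. Define the closed
and open \emph{Voronoi domains}
\[
V_k=\{d_k\le d_j\text{ for all }j\ne k\},\qquad
U_k=\{d_k<d_j\text{ for all }j\ne k\}.
\]
The $V_k$ cover $S^3$, we have $\gamma V_k=V_{k+1}$, and $U_k$ consists of the
points that lie in no closed domain other than $V_k$. By $[y,y']$ we denote the
shortest \emph{round} arc between non-antipodal points $y$ and $y'$.

\begin{lemma}\label{star}
If $(x',g')$ is close enough to $(x,g)$, then\textup:
\begin{itemize}
\item[a)] the preimage of $C(x',g')$ in $S^3$ is the complement of
$\bigcup_kU_k$\textup;
\item[b)] the closed arc $[c_k,c_{k+1}]$ of $B$ meets no domains except $V_k$ and
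$V_{k+1}$\textup;
\item[c)] $c_k\in U_k$, $-c_k\notin V_k$, and $[c_k,y]\sm\{y\}\subset U_k$ for
every $y\in V_k$.
\end{itemize}
\end{lemma}

\begin{proof}
We use two standard continuity facts. First, $d_k$ is uniformly close to its
round counterpart. Hence $V_k$ and $V_j\cap V_k$ lie in prescribed neighborhoods
of their round counterparts. Second, for fixed $\varepsilon>0$ the round
exponential map at $x_k$ embeds the closed ball of radius $\pi-\varepsilon$, and
so does the $g'$-exponential map at $x_k'$, being $C^1$-close to it. Hence,
outside a prescribed neighborhood of $-x_k$, the shortest geodesic to $x'_k$ is
unique and $d_k=|\exp^{-1}|$. In particular, $d_k$ is $C^1$-close to its round
counterpart outside prescribed neighborhoods of $\pm x_k$.

a) The round $V_k$ misses $-x_k$. Therefore the shortest geodesics from $x'$ to
the image of a point $y\in S^3$ correspond one-to-one to the domains $V_k$
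containing $y$. The points lying in two or more domains form the complement of
$\bigcup_kU_k$, which is closed.

b) In the round case $\cos d_k=\langle x_k,\cdot\rangle$, so $V_k\cap B$ is the
arc of length $2\pi/p$ centered at $c_k$. Now apply the first fact.

c) Let $\partial$ denote differentiation along the round meridians from $c_k$ to
$-c_k$, parametrized by $t\in[0,\pi]$, and let $j\ne k$. In the round case, the
function $\cos d_k-\cos d_j=\langle x_k-x_j,\cdot\rangle$ has the form $A\cos
t+A'\sin t$ on each meridian, with $A=z_0(1-\operatorname{Re}\xi^{j-k})>0$. It
has exactly one zero, and its derivative there is negative. Consequently
\[
d_k(c_k)<d_j(c_k),\qquad d_k(-c_k)>d_j(-c_k),\qquad
\partial(d_k-d_j)>0\ \text{ on }V_j\cap V_k.
\]
The round $V_j\cap V_k$ is compact and misses $\pm x_j$, $\pm x_k$ and $\pm c_k$.
By the two facts, these inequalities therefore persist under perturbation. So
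along any meridian the function $h=\max_{j\ne k}(d_k-d_j)$ starts negative, ends
positive, and passes from negative to positive at each of its zeros. Thus it has
only one zero. Since $V_k=\{h\le0\}$ and $U_k=\{h<0\}$, this proves~c).
\end{proof}

From now on $(x',g')$ is as in Lemma~\ref{star}. A point lying in at least four
domains $V_k$ is called \emph{quadruple}. For $\theta\in\R$ consider the
\emph{page}
\[
D_\theta=\{(z,t\ee^{\ii\theta})\in S^3\mid t\ge0\}.
\]
It is half of a great $2$-sphere, with boundary $B$, so it contains $[c_k,y]$
whenever it contains $y\ne-c_k$. Label the vertex $\xi^k$ of the regular $p$-gon
by $k$. Let $\Delta_\theta$ be the set of diagonals $jk$ such that $V_j\cap V_k$
meets $D_\theta$. We regard a triangulation as its set of diagonals, and say that
two diagonals \emph{cross} if their four ends are distinct and alternate around
the polygon.

\begin{lemma}\label{page}
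\textup{a)} If diagonals $ik,jl\in\Delta_\theta$ cross, then $D_\theta$ contains
a point of $V_i\cap V_j\cap V_k\cap V_l$.

\textup{b)} If $D_\theta$ contains no quadruple point, then $\Delta_\theta$ is a
triangulation.
\end{lemma}

\begin{proof}
a) Choose $y\in V_i\cap V_k$ and $y'\in V_j\cap V_l$ in the disk $D_\theta$. The
paths $[c_i,y]\cup[y,c_k]$ and $[c_j,y']\cup[y',c_l]$ have alternating ends on
its boundary, so they meet. By Lemma~\ref{star}\,c, the first path lies in
$U_i\cup U_k\cup\{y\}$ and the second in $V_j\cup V_l$. Hence their common point
is $y$. By symmetry it is also $y'$.

b) By a), the diagonals in $\Delta_\theta$ do not cross. To see that they cut the
polygon into triangles, we use the usual degree argument for the
Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}. Enlarge the compact sets
$V_k\cap D_\theta$ to open subsets $W_k$ of $D_\theta$, so slightly that any
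subfamily with empty intersection keeps it empty and Lemma~\ref{star}\,b still
holds for the $W_k$. Take a partition of unity $(\varphi_k)$ subordinate to
$(W_k)$, and map $D_\theta$ to the polygon by $f=\sum_k\varphi_k\xi^k$. This map
takes each arc $[c_k,c_{k+1}]$ into the side joining $k$ to $k+1$. It thus has
degree one on the boundary and is onto. So every point of the polygon lies in the
convex hull of at most three vertices, pairwise joined by sides or by diagonals
from $\Delta_\theta$. Hence all the pieces are triangles.
\end{proof}

\section{Vertices of perturbed cut loci}

\begin{theorem}[{Anisov \cite[Theorem~3]{A}}]\label{spine}
Let $x$ be any point of $\lpq$, and let $(x',g')$ be close enough to $(x,g)$. If
$P=C(x',g')$ is an almost simple spine, then it has at least $E(p,q)-3$ vertices.
\end{theorem}

\begin{proof}
By Lemma~\ref{star}\,c, $V_k$ lies in the closure of $U_k$. By
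Lemma~\ref{star}\,a we can apply Lemma~\ref{vertex} to the preimage of $P$ in
$S^3$. It shows that each quadruple point lies in exactly four domains and
projects to a vertex of $P$. So there are finitely many quadruple points. None is
on $B$, by Lemma~\ref{star}\,b, so each lies on just one page. By
Lemma~\ref{page}\,b, $\Delta_\theta$ is a triangulation for all but finitely many
$\theta$ modulo $2\pi$.

Choose $\alpha$ such that $\Delta_\alpha$ is a triangulation, and put
$\beta=\alpha+2\pi/p$. Let $r$ be as in Lemma~\ref{euclid}\,b. The map
$\gamma^r(z,w)=(\xi^rz,\xi w)$ takes $D_\alpha$ to $D_\beta$ and $V_k$ to
$V_{k+r}$. Hence $\Delta_\beta$ is $\Delta_\alpha$ rotated by $2\pi r/p$.

Let $e\in\Delta_\alpha\sm\Delta_\beta$. Since the domains are compact, the set of
$\theta$ for which $\Delta_\theta$ contains a given diagonal is closed. So there
is a largest $\tau\in[\alpha,\beta]$ with $e\in\Delta_\tau$, and $\tau<\beta$.
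Every triangulation $\Delta_\theta$ with $\tau<\theta\le\beta$ omits $e$, and
therefore contains a diagonal crossing $e$. One such diagonal $e'$ occurs for
$\theta$ arbitrarily close to $\tau$, so $e'\in\Delta_\tau$. By
Lemma~\ref{page}\,a, there is a quadruple point $y_e\in D_\tau$ whose four
domains are labeled by the ends of $e$ and $e'$.

The point $y_e$ determines $e$: its four labels determine the crossing pair
$\{e,e'\}$, and only $e$ belongs to $\Delta_\alpha$. All the points $y_e$ lie in
the wedge $\{w\ne0,\ \alpha\le\arg w<\beta\}$, which projects injectively to
$\lpq$. Thus $P$ has at least $|\Delta_\alpha\sm\Delta_\beta|$ vertices. By
Theorem~\ref{lost} below, this number is at least $E(p,r)-3=E(p,q)-3$.
\end{proof}

A \emph{flip} replaces one diagonal of a triangulation by the other diagonal of
the quadrilateral around it. The \emph{rotation distance} \cite{STT} between two
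triangulations is the least number of flips leading from one to the other.

\begin{theorem}[{Anisov \cite[Theorem~4 and its proof]{A}}]\label{lost}
Let $\Delta$ be a triangulation of the regular $p$-gon, and let $\rho$ be the
rotation by $2\pi q/p$. Then $|\Delta\sm\rho\Delta|\ge E(p,q)-3$. In particular,
the rotation distance between $\Delta$ and $\rho\Delta$ is at least $E(p,q)-3$.
\end{theorem}

\begin{proof}
The \emph{length} of a side or diagonal $jk$ is the distance from $j-k$ to the
nearest multiple of $p$. A diagonal of length $\ell$ crosses its images under the
rotations by $\pm2\pi t/p$ for every integer $t$ with $0<t<\ell$, because
$0<t<\ell<\ell+t<p$.

Draw an arrow $e\to\rho e$ whenever both diagonals belong to $\Delta$. Call the
components of the resulting graph \emph{runs}. Each run is a directed path or
cycle consisting of diagonals of one length. The first member of a path belongs
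to $\Delta\sm\rho\Delta$. So it is enough to prove the following for
$i=0,1,\dots,m$:
\begin{quote}
\emph{There are $i$ distinct runs that are paths and together contain at most
$n_i-3$ diagonals.}
\end{quote}

For $i=0$ this holds, as $n_0=3$. Suppose that $i<m$ such runs have been chosen.
Cut the polygon along all the other diagonals of $\Delta$, and take a closed
piece containing the center. It is triangulated by at most $n_i-3$ diagonals, so
it has at most $n_i$ sides. Since it contains the center, the lengths of these
sides add up to $p$. By Lemma~\ref{euclid}\,a, one of them, $e$, has length
\[
\ell\ge p/n_i>t_i\ge1.
\]
Thus $e$ is a diagonal of $\Delta$ outside the chosen runs. Put $s=n_{i+1}-n_i$.
By the same lemma, $\rho^s$ is the rotation by $\pm2\pi t_i/p$, so every diagonal
of length $\ell$ crosses its image under $\rho^s$. Since diagonals of $\Delta$ do
not cross, one cannot follow $s$ arrows in succession within the run of $e$. This
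run is therefore a path with at most $s$ members. Adding it gives $i+1$ paths
with at most $n_i-3+s=n_{i+1}-3$ diagonals.
\end{proof}

\section{Triangulations that attain the bound}

In \cite{A}, sharpness of Theorem~\ref{lost} for $q\not\equiv\pm1\pmod p$ is
derived from a description, not proved there, of the convex hull of an orbit of
$\gamma$. Here is a direct construction. It uses the standard placing
triangulations \cite{DRS}; the arithmetic step is the familiar one behind the
three-distance theorem.

\begin{theorem}[{Anisov \cite[Theorem~6\,a]{A}}]\label{sharp}
There is a triangulation $\Delta$ of the regular $p$-gon whose rotation distance
from $\rho\Delta$ equals $E(p,q)-3$.
\end{theorem}

\begin{proof}
An ordering of the vertices defines a \emph{placing} triangulation: start with
the chord joining the first two vertices, and for each further vertex add the
triangle formed by it and its two neighbors on the circle among the earlier
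vertices. For $0\le n\le p-1$, let $T_n$ come from the ordering
\[
q,\ 2q,\ \dots,\ nq,\ \ 0,\ \ (n+1)q,\ \dots,\ (p-1)q.
\]
Then $T_0=T_1=T_2$ and $T_{p-1}=\rho T_0$.

Let $3\le n\le p-1$. The orderings for $T_{n-1}$ and $T_n$ differ by
interchanging $0$ and $nq$, which affects only the two triangles added with these
vertices. The earlier vertices $q,\dots,(n-1)q$ divide the circle into arcs. If
$0$ and $nq$ lie in different arcs, then $T_{n-1}=T_n$. If they lie in the same
arc, the two triangles fill a quadrilateral, and $T_{n-1}$ and $T_n$ differ by
one flip.

We claim that the second case requires $n\in\{n_0,\dots,n_{m-1}\}$. Otherwise
$n_i<n<n_{i+1}$ for some $i$, and the $(i+1)$st quadruple of \S2 satisfies
$\max(a,b)=n_i<n<a+b$. The vertices $aq\equiv u$ and $bq\equiv-v$ are among the
earlier ones, so $nq\equiv t\pmod p$ for some integer $t$ with $-v<t<u$. Then
$nv+bt$ and $nu-at$ are positive, and both are multiples of $p$ by \eqref{inv}.
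Hence
\[
np=a(nv+bt)+b(nu-at)\ge(a+b)p,
\]
a contradiction. So at most $m$ flips lead from $\Delta=T_0$ to $\rho\Delta$, and
Theorem~\ref{lost} gives equality.
\end{proof}

\begin{remarks}
1. Theorems~\ref{lost} and~\ref{sharp} also hold if $p$ and $q$ have greatest
common divisor $\delta>1$ and $p/\delta\ge3$, as stated without proof in
\cite{A}. In this case the algorithm of \S2 stops at $u=v=\delta$. The only
change in Lemma~\ref{euclid}\,a is that $n_m=p/\delta$, and the proof of
Theorem~\ref{lost} does not use the value of $n_m$. For sharpness, apply
Theorem~\ref{sharp} to an inscribed regular $(p/\delta)$-gon, and fill the caps
outside it with rotated copies of one triangulated cap.

2. The bound of Theorem~\ref{spine} is also known to be attained
\cite[\S7]{A}; we neither use nor reprove this. For $q\not\equiv\pm1\pmod p$ and
$z_0w_0\ne0$, the round cut locus itself is dual to a triangulation of $\lpq$
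with exactly $E(p,q)-3$ tetrahedra. See Gu\'eritaud \cite[Theorems~1 and~3,
Remark~2]{Gue}, who notes that essentially the same convex hull computation was
done earlier by Smilansky.
\end{remarks}

\end{document}
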